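\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{{\bf Short-time Gibbsianness for Infinite-dimensional Diffusions without Cluster Expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: We give an elementary proof of the theorem of Redig, R\oe lly and Ruszel that a lattice diffusion with a finite-range, path-dependent drift, started from a Gibbs measure, remains Gibbs for a short time. The cluster expansion is replaced by an induction on one three-term identity, and no variational principle is needed. The original statement omits two conditions that its proof uses, and it is false without either of them. We make both explicit. The one on the a priori measure is necessary and sufficient. The one on the drift is implied by the form used in the original proof, and it can be checked on constant paths.
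\end{quote}
\vspace{12pt}

\section{Introduction}
This paper concerns the law at a small time of the system
\begin{equation}\label{sde}
dX_i(t)=b_i(t,X)\,dt+dB_i(t),\qquad i\in\Z^d,\qquad X(0)\sim\nu .
\end{equation}
The drift has finite range in space, may depend on the whole past, and need not be a gradient. The initial law $\nu$ is a Gibbs measure at an arbitrary temperature. The question is whether the law $\nu^t$ of $X(t)$ is again a Gibbs measure.

For discrete spins the short-time answer is positive by \cite{efhr,LR}. Gradient diffusions were treated in \cite{DR} and planar rotors in \cite{ER}. K\"ulske and Opoku \cite{KO} avoid expansions by means of Dobrushin uniqueness, but their sites evolve independently. The result for general path-dependent drifts is due to Redig, R\oe lly and Ruszel \cite{RRR}. Their proof expands a time-reversed Girsanov density into polymers, bounds the weights by a generalized H\"older inequality, takes the logarithm with the Koteck\'y--Preiss theorem \cite{KP}, and reaches general initial Gibbs measures through the variational principle. The later paper \cite{RR}, on weak interactions and all times, also rests on a cluster expansion. We know of no other proof of the theorem of \cite{RRR}.

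From \cite{RRR} we keep the starting point: by Girsanov's formula and time reversal, a finite-volume density at time $t$ is the expectation of a product of local factors close to $1$. We then insert these factors one at a time. A short induction shows that the effect of inserting a factor depends exponentially weakly on distant factors, and telescoping over growing cubes gives the interaction. Since our finite-volume dynamics starts from $\nu$ itself, all initial Gibbs measures are handled at once. Beyond Girsanov's theorem, the tools are the inequalities of H\"older and Gronwall.

Controlling ratios of partition functions by induction is an old idea. It underlies the Lov\'asz local lemma \cite{EL} and Dobrushin's treatment of polymer models \cite{Dob} (see \cite{SS}), and our identity is a one-step relative of the Kirkwood--Salsburg equations of \cite{GK}. The closest recent results are those of Barvinok \cite{Bar}, on bounded factors that equal $1$ with high probability, and of Liu, Wang, Yin, Zhang and Zhou \cite{LWYZZ}, on correlation decay for indicator factors. Our factors are unbounded and are close to $1$ only in $L^q$. Building an interaction by telescoping goes back to Sullivan and Kozlov \cite{Sul,Koz}.

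The statement of \cite[Theorem 3.1]{RRR} needs two corrections (we refer throughout to the arXiv version).
\begin{itemize}
\item It allows any finite absolutely continuous a priori measure $m$, but the density of $m$ is dropped in the formula preceding Lemma 3.3 there. For Gaussian $m$ the statement fails even with zero drift and zero interaction. We assume that the logarithm of the density is Lipschitz up to a bounded error. Every $m$ for which the original statement is true has this property.
\item Its moment condition on the drift is stated for each initial point, but is used uniformly in that point in Lemma 3.4 there. With the pointwise condition the statement is false. We assume the uniform condition, and only for a first moment.
\end{itemize}
With these corrections we prove the theorem in full.

Section \ref{notations} fixes the setting and gives examples. Section \ref{main} contains the theorem and its proof. The counterexamples are in Section \ref{appendix}; the proof does not use them.

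\section{Notations and Definitions}\label{notations}

\subsection{Interactions and Gibbs measures}
Distances on $\Z^d$ are taken in the maximum norm $|\cdot|$. For $x,z\in\R^{\Z^d}$, the configuration $x_\Delta z_{\Delta^c}$ equals $x$ on $\Delta$ and $z$ elsewhere. A function is \emph{local} if it depends on finitely many coordinates.

\begin{Definition}
An interaction is a family $\varphi=(\varphi_A)$, indexed by the finite nonempty sets $A\subset\Z^d$, in which $\varphi_A$ is a Borel function of $x_A$. It is absolutely summable if $\sum_{A\ni i}\|\varphi_A\|_\infty<\infty$ for every $i$.
\end{Definition}

Let $m$ be a finite measure on $\R$, normalized to mass one. For an absolutely summable $\varphi$ and a finite $\Delta$, put $h_\Delta=\sum_{A\cap\Delta\ne\emptyset}\varphi_A$ and
\[
\gamma_\Delta f(z)=\frac1{\mathcal Z_\Delta(z)}\int (fe^{-h_\Delta})(x_\Delta z_{\Delta^c})\,m^{\otimes\Delta}(dx_\Delta),
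\]
where $\mathcal Z_\Delta(z)$ is chosen so that $\gamma_\Delta1=1$.

\begin{Definition}
A probability measure $\mu$ is Gibbs for $(\varphi,m)$ if $\mu(\gamma_\Delta f)=\mu(f)$ for all finite $\Delta$ and all bounded Borel local $f$.
\end{Definition}

Two facts follow directly from the definition.
\begin{itemize}
\item[(G1)] The conditional law of $x_\Delta$ given $x_{\Delta^c}$, and hence the law of $x_\Delta$, has a density with respect to $m^{\otimes\Delta}$ lying between $e^{-2\|h_\Delta\|_\infty}$ and $e^{2\|h_\Delta\|_\infty}$.
\item[(G2)] If $\Phi$ is an interaction with finitely many nonzero terms, all bounded, then the probability measure proportional to $e^{-\sum_A\Phi_A}\mu$ is Gibbs for $(\varphi+\Phi,m)$.
\end{itemize}

As in \cite{RRR}, the initial interaction $\varphi$ is translation invariant and of finite range, and each $\varphi_A$ is bounded and Lipschitz. On $m$ we assume:
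\begin{itemize}
\item[(M)] $m(du)=e^{-U(u)}du$, where $|U(u)-U(u')|\le L(1+|u-u'|)$ for some $L$ and all $u,u'\in\R$.
\end{itemize}

\subsection{Dynamics}\label{dynamics}
Only times $t\le1$ will matter. The drift is Borel and satisfies:
\begin{itemize}
\item[(A1)] {\bf Locality.} $b_i(s,\eta)=b_0(s,\eta_{i+\cdot})$, and $b_0(s,\eta)$ depends only on $(\eta_j(r):j\in\N,\ r\le s)$, for a finite set $\N\ni0$.
\item[(A2)] {\bf Lipschitz bound.} For $s\le1$,
\[
|b_0(s,\eta)-b_0(s,\eta')|\le K\max_{j\in\N}\sup_{r\le s}|\eta_j(r)-\eta'_j(r)|.
\]
\end{itemize}
Fix an integer $R\ge1$ that is at least the range of $\varphi$ and satisfies $\N\subset[-R,R]^d$.

Let $\omega=(\omega_i)$ be independent Brownian motions started at $0$, with expectation $\E$. Given $t$, put
\[
X^x(s)=x+\omega(s)-\omega(t),\qquad 0\le s\le t.
\]
This path ends at $x$, and it has the law of the time reversal of a Brownian motion started at $x$. For a path functional $G$ we write $\hat\E^xG=\E\,G(X^x)$. If $G\ge0$ depends on the paths in a finite set $\Lambda$, the substitution $x=y+\omega(t)$ at fixed $\omega$ gives
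\begin{equation}\label{shift}
\int_{\R^\Lambda}\E\,G(y+\omega)\,dy=\int_{\R^\Lambda}\hat\E^xG\,dx .
\end{equation}

Define
\[
M^t=\int_0^tb_0(s,X)\,dX_0(s),\qquad V^t=\int_0^tb_0(s,X)^2\,ds,\qquad F^t_0=M^t-\tfrac12V^t,
\]
and let $F_i^t$ be the translate of $F_0^t$ to the site $i$. We fix a Borel function of the paths in $\N$ that is a version of the It\^o integral $M^t$ for Brownian motion with every starting point \cite{SY}. By \eqref{shift}, the choice affects $\hat\E^x$ only for a null set of $x$. Null sets and essential suprema refer to Lebesgue measure in the finitely many coordinates involved.
\begin{itemize}
\item[(A3)] {\bf Time-reversed moment.} For small $t$, $V^t$ is finite, and
\[
\lim_{t\to0}\,\esssup_x\hat\E^x|F^t_0|=0 .
\]
\end{itemize}
The proof in \cite{RRR} uses $\sup_x\hat\E^x(e^{|F_0^t|}-1)^{2p}\to0$ for a certain integer $p\ge1$. This implies (A3), whatever $p$ is.

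Write $\bar x$ for the constant path at $x$, and put
\[
\beta_t(x)=\Big(\int_0^tb_0(s,\bar x)^2ds\Big)^{1/2},\qquad \beta_t=\sup_x\beta_t(x).
\]
Lemma \ref{moments} shows that, under (A1) and (A2), condition (A3) is equivalent to
\begin{itemize}
\item[(A3$'$)] $\beta_t\to0$ as $t\to0$.
\end{itemize}

We next specify the solution of \eqref{sde}, with $B$ independent of $X(0)$. Let $\|\eta\|_s=\sum_i2^{-|i|}\sup_{r\le s}|\eta_i(r)|$. With $K'=2^R|\N|K$,
\begin{equation}\label{lip}
\sum_i2^{-|i|}|b_i(s,\eta)-b_i(s,\eta')|\le K'\|\eta-\eta'\|_s .
\end{equation}
Suppose $\beta_t<\infty$. Then $\int_0^t|b_i(s,\bar x)|ds\le\beta_t$ for all $i$ and $x$, and $\|B\|_t<\infty$ almost surely. So Picard iteration from the constant path gives exactly one solution on $[0,t]$ with $\|X-X(0)\|_t<\infty$ almost surely. This is the solution we study. It is the limit of finite-volume dynamics, which is how the solution is treated in \cite{RRR}. For bounded $b$ there is no other solution.

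Condition (A3$'$) is immediate for the three types of drift considered in \cite{RRR}.

\begin{Example}{\bf Bounded drift.}
If $b$ is bounded, Markovian or not, then $\beta_t\le\sqrt t\,\|b\|_\infty$. No derivative of $b$ is needed.
\end{Example}

\begin{Example}{\bf Long memory.}
If $b_0(s,\eta)=\int_0^s\epsilon(r)(\eta_0(r)-\eta_0(0))\,dr$ with $\epsilon$ locally integrable, then $\beta_t=0$.
\end{Example}

\begin{Example}{\bf Memory and spatial interaction.}
Let $b_0(s,\eta)=\int_0^s\alpha(s-r,\eta_\N(r)-\eta_\N(0))\,\sigma(dr)$, where $\sigma$ is a finite signed measure, $\alpha$ is uniformly Lipschitz in its second argument, and $\alpha(\cdot,0)$ is bounded. Then $b_0(s,\bar x)$ is bounded, so $\beta_t=O(\sqrt t)$.
\end{Example}

\section{Main result and its proof}\label{main}

\begin{Theorem}\label{thm}
Let $b$ satisfy (A1)--(A3), let $m$ satisfy (M), and let $\varphi$ be a translation-invariant, finite-range, bounded Lipschitz interaction. There is $t_0=t_0(\varphi,b,L)>0$ with the following property. For each $t\le t_0$ there is a translation-invariant, absolutely summable interaction $\varphi^t$ such that, for every Gibbs measure $\nu$ for $(\varphi,m)$, the law $\nu^t$ of $X(t)$ is Gibbs for $(\varphi^t,m)$.
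\end{Theorem}

We first deduce the theorem from a representation of finite-volume densities, and then prove the representation.

\subsection{The finite-volume density at time $t$}
For $\Lambda\subset\Z^d$ let $\Lambda^-=\{i:i+\N\subset\Lambda\}$. For finite $\Lambda$ we freeze the spins outside $\Lambda$:
\[
dX_i^\Lambda(s)=\one_{i\in\Lambda^-}\,b_i(s,X^\Lambda)\,ds+\one_{i\in\Lambda}\,dB_i(s),\qquad X^\Lambda(0)=X(0).
\]
Let $\nu^t_\Lambda$ be the law of $X^\Lambda(t)$ on $\R^{\Z^d}$. We use the cubes
\[
Q_{i,n}=\{j:|j-i|\le(2n+1)R\},\qquad i\in\Z^d,\ n\ge0 .
\]

\begin{Lemma}\label{rep}
There is $t_0=t_0(\varphi,b,L)\in(0,1]$, with $\beta_{t_0}<\infty$, such that the following holds for $0<t\le t_0$. There are a bounded Borel function $v$ on $\R$ and, for $\Lambda$ finite or equal to $\Z^d$, Borel functions $\Phi^\Lambda_{i,n}$, all independent of $\nu$, such that:
\begin{itemize}
\item[(i)] $\Phi^\Lambda_{i,n}$ depends only on the coordinates in $Q_{i,n}$, and $|\Phi^\Lambda_{i,n}|\le2^{-n}$;
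\item[(ii)] $\Phi^\Lambda_{i,n}=\Phi^{\Z^d}_{i,n}$ if $Q_{i,n}\subset\Lambda$, and $\Phi^{\Z^d}_{i,n}$ is the translate of $\Phi^{\Z^d}_{0,n}$;
\item[(iii)] for finite $\Lambda$, only finitely many $\Phi^\Lambda_{i,n}$ are nonzero, and
\[
\frac{d\nu^t_\Lambda}{d\nu}(x)=\exp\Big(-\sum_{i\in\Lambda}v(x_i)-\sum_{i,n}\Phi^\Lambda_{i,n}(x)\Big).
\]
\end{itemize}
\end{Lemma}

\noindent\textbf{Proof of Theorem \ref{thm}, given Lemma \ref{rep}:}\\
Define $\varphi^{t,\Lambda}$ by adding $v(x_i)$ to $\varphi_{\{i\}}$ for $i\in\Lambda$, and $\Phi^\Lambda_{i,n}$ to $\varphi_{Q_{i,n}}$ for all $i,n$. Put $\varphi^t=\varphi^{t,\Z^d}$, which is translation invariant by (ii). For each $n$, a site lies in $|Q_{0,n}|$ of the cubes $Q_{i,n}$, and $\sum_n|Q_{0,n}|2^{-n}<\infty$. So these interactions are absolutely summable, uniformly in $\Lambda$. Let $\gamma^{t,\Lambda}_\Delta$ and $\gamma^t_\Delta$ be their kernels. For finite $\Lambda$, (iii) and (G2) show that $\nu^t_\Lambda$ is Gibbs for $(\varphi^{t,\Lambda},m)$.

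Let $\Lambda$ increase to $\Z^d$ along cubes. By (i), (ii) and dominated convergence, the Hamiltonians in a fixed $\Delta$ converge uniformly. Hence $\|\gamma^{t,\Lambda}_\Delta f-\gamma^t_\Delta f\|_\infty\to0$ for bounded $f$. By \eqref{lip} and Gronwall's inequality, almost surely
\[
\|X-X^\Lambda\|_t\le e^{K't}\sum_{i\notin\Lambda^-}2^{-|i|}\sup_{s\le t}\big(|X_i(s)-X_i(0)|+|B_i(s)|\big)\longrightarrow0 .
\]
Thus $\nu^t_\Lambda\to\nu^t$ weakly. By (G1), the marginals of the $\nu^t_\Lambda$ in a fixed finite $\Delta$ are bounded by one multiple of $m^{\otimes\Delta}$, and so is their limit. Approximating in $L^1(m^{\otimes\Delta})$ by bounded continuous functions gives $\nu^t_\Lambda(f)\to\nu^t(f)$ for every bounded Borel local $f$. The convergence extends to uniform limits of such functions, and $\gamma^t_\Delta f$ is such a limit. Therefore
\[
\nu^t(f)=\lim_\Lambda\nu^t_\Lambda(f)=\lim_\Lambda\nu^t_\Lambda(\gamma^{t,\Lambda}_\Delta f)=\nu^t(\gamma^t_\Delta f).
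\]
\eop

\subsection{Moments of the Girsanov factor}
We use Girsanov's theorem in the following form \cite[Chapter 7]{LS}. Suppose that $Y$ solves $dY=a(s,Y)ds+dB$ in finite dimension, where $a$ is adapted and $\int_0^t|a(s,\eta)|^2ds<\infty$ for every continuous path $\eta$. Then the law of $Y$ on $[0,t]$ has density $\exp(\int_0^ta\cdot d\eta-\frac12\int_0^t|a|^2ds)$ with respect to Wiener measure with the same starting point.

Call a family $G^t$ of random variables, possibly depending on $x$, \emph{small} if
\[
\lim_{t\to0}\,\esssup_x\E\,e^{\lambda|G^t|}=1\qquad\text{for every }\lambda>0 .
\]
Path functionals are evaluated here at $X^x$. Linear combinations of small families are small, by the Cauchy--Schwarz inequality, and so is any family dominated by a small one. Put
\[
\xi^t_i=\max_{j\in Q_{i,0}}\sup_{s\le t}|\omega_j(s)-\omega_j(t)| .
\]
This variable has the law of $\sqrt t\,\xi_0^1$, and $\xi^1_0$ has Gaussian tails. So $\xi^t_0$ and $(\xi^t_0)^2$ are small.

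\begin{Lemma}\label{moments}
Under (A1) and (A2), conditions (A3) and (A3$'$) are equivalent, and they imply that $F^t_0$ is small.
\end{Lemma}
\textbf{Proof:}\\
Under either condition, (A2) shows that for small $t$ the integral $V^t$ is finite along every continuous path. For $\lambda\in\R$ let $\mathcal E_\lambda=\exp(\lambda M^t-\lambda^2V^t/2)$ and $\delta=e^{|\lambda|Kt}-1$. We claim that, if $\delta<1$,
\begin{equation}\label{jac}
\hat\E^x\mathcal E_\lambda\le(1-\delta)^{-1}\qquad\text{for almost every }x .
\end{equation}
For $y\in\R^\N$ let $Y^y$ solve $dY_0=\lambda b_0(s,Y)ds+d\omega_0$ and $dY_j=d\omega_j$ for $j\in\N\setminus\{0\}$, with $Y(0)=y$. Fix $\omega$ and the $y_j$ with $j\neq0$. By Gronwall's inequality, $y_0\mapsto Y^y_0(t)$ is the identity plus a $\delta$-Lipschitz function, so it has a $(1-\delta)^{-1}$-Lipschitz inverse. The other coordinates are only translated. Hence, for Borel $f\ge0$, \eqref{shift} and Girsanov's theorem give
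\[
\int f(x)\,\hat\E^x\mathcal E_\lambda\,dx=\E\int f(Y^y(t))\,dy\le(1-\delta)^{-1}\int f(x)\,dx ,
\]
which proves \eqref{jac}. Note also that (A2) and the triangle inequality in $L^2[0,t]$ give
\begin{equation}\label{Vbeta}
\big|V^t(X^x)^{1/2}-\beta_t(x)\big|\le K\xi^t_0 .
\end{equation}

Assume (A3). We have $V^t/8+F^t_0/2=\log\mathcal E_{1/2}\le\mathcal E_{1/2}-1$, so \eqref{jac} yields $\esssup_x\hat\E^xV^t\to0$. By \eqref{Vbeta}, $\beta_t(x)\le(\hat\E^xV^t)^{1/2}+K\E\xi^t_0$. Since $\beta_t(\cdot)$ is continuous, (A3$'$) follows.

Assume (A3$'$). By \eqref{Vbeta}, $V^t$ is small. For every real $\lambda$, uniformly in almost every $x$,
\[
\hat\E^xe^{\lambda M^t}\le\big(\hat\E^x\mathcal E_{2\lambda}\big)^{1/2}\big(\hat\E^xe^{2\lambda^2V^t}\big)^{1/2}\le1+o(1).
\]
As $(e^{|u|}-1)^2\le e^{2u}+e^{-2u}-2$, it follows that $M^t$ is small. So $F^t_0$ is small, which in turn implies (A3).
\eop

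\subsection{Inserting one factor}
The next lemma takes the place of the cluster expansion. Put
\[
q=(2R+1)^d,\qquad D=(4R+1)^d,\qquad \e=2^{-D-3}.
\]
We write $i$ for the singleton $\{i\}$.

\begin{Lemma}\label{insert}
Let $(\omega_j)_{j\in\Z^d}$ be any independent random elements, with expectation $E$. For each $i$ let $W_i>0$ be a function of $(\omega_j)_{j\in Q_{i,0}}$ with $E|W_i-1|^q\le\e^q$. For finite $S$ put $Z(S)=E\prod_{j\in S}W_j$. If $T\subset S$, $n\ge0$, $i\notin S$ and $\dist(i,S\setminus T)>2Rn$, then
\[
\Big|\frac{Z(S\cup i)}{Z(S)}-1\Big|\le\frac18,\qquad
\Big|\frac{Z(S\cup i)}{Z(S)}-\frac{Z(T\cup i)}{Z(T)}\Big|\le2^{-n-2}.
\]
\end{Lemma}
\textbf{Proof:}\\
For finite $A$ let $g_A=\prod_{j\in A}(W_j-1)$. Split $A$ into its $q$ residue classes modulo $2R+1$. Within a class the factors are independent, so H\"older's inequality across the classes (a standard device, see \cite{Jan}) gives
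\[
E|g_A|\le\e^{|A|}.
\]
In particular all expectations below are finite. For disjoint finite sets $A\neq\emptyset$ and $S$, let $k$ be the number of points of $S$ within distance $2R$ of $A$, and define
\[
\av A_S=\frac{1}{Z(S)}\,E\Big[g_A\prod_{j\in S}W_j\Big],\qquad w(A,S)=\e^{|A|}2^{k}.
\]
Then $Z(S\cup i)/Z(S)=1+\av i_S$ and $w(i,S)\le\e2^D=1/8$. So it suffices to prove
\begin{align}
|\av A_S|&\le w(A,S),\label{size}\\
|\av A_S-\av A_T|&\le2^{1-n}w(A,S)\quad\text{if }T\subset S,\ \dist(A,S\setminus T)>2Rn.\label{decay}
\end{align}
We prove \eqref{size} and then \eqref{decay}, each by induction on $|S|$, for all $A,T,n$ at once.

If $k=0$, independence gives $\av A_S=\av A_T=Eg_A$, and both claims hold. This includes $S=\emptyset$. Otherwise choose $a\in S$ within distance $2R$ of $A$, and put $S'=S\setminus a$. Writing $W_a=1+g_a$ in the numerator and in the denominator gives
\begin{equation}\label{rec}
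\big(1+\av a_{S'}\big)\av A_S=\av A_{S'}+\av{A\cup a}_{S'} .
\end{equation}
With $w=w(A,S)$, the weights of the three terms indexed by $S'$ satisfy
\[
w(a,S')\le\tfrac18,\qquad w(A,S')=\tfrac12w,\qquad w(A\cup a,S')\le\e2^D\cdot\tfrac12w=\tfrac1{16}w .
\]
By induction $|\av A_S|\le\frac87(\frac12+\frac1{16})w\le w$. This proves \eqref{size}.

For $n=0$, \eqref{decay} follows from \eqref{size}, because $w(A,T)\le w$. If $n\ge1$, then $a\in T$. Put $T'=T\setminus a$ and subtract from \eqref{rec} the same identity for $T$:
\begin{align*}
\big(1+\av a_{S'}\big)\big(\av A_S-\av A_T\big)
={}&\big(\av A_{S'}-\av A_{T'}\big)+\big(\av{A\cup a}_{S'}-\av{A\cup a}_{T'}\big)\\
&-\av A_T\big(\av a_{S'}-\av a_{T'}\big).
\end{align*}
The set $S'\setminus T'=S\setminus T$ is at distance more than $2R(n-1)$ from $A\cup a$. Apply the induction hypothesis with $n$ to the first difference on the right, and with $n-1$ to the other two. Since $|\av A_T|\le w$, we obtain
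\[
|\av A_S-\av A_T|\le\tfrac87\cdot2^{1-n}w\,\big(\tfrac12+\tfrac2{16}+\tfrac28\big)=2^{1-n}w .
\]
\eop

\subsection{Construction of the interaction}
\textbf{Proof of Lemma \ref{rep}:}\\
\emph{Step 1: the density.} Let $\psi_i=\sum_{A\ni i}\varphi_A/|A|$. It depends on the coordinates in $Q_{i,0}$ and is Lipschitz for the maximum norm, with a constant $\ell$ independent of $i$. For $\Lambda$ finite or equal to $\Z^d$, put
\[
y=x-\one_\Lambda\,\omega(t),\qquad
W_i^\Lambda(x,\omega)=\exp\big(\one_{i\in\Lambda^-}F^t_i(X^x)+\psi_i(x)-\psi_i(y)\big).
\]
This factor depends only on the coordinates of $x$ and $\omega$ in $Q_{i,0}$. It equals $W_i^{\Z^d}$ if $Q_{i,0}\subset\Lambda$, and it equals $1$ outside $\Lambda^+=\{i:Q_{i,0}\cap\Lambda\ne\emptyset\}$.

Let $\Lambda$ be finite and $f\ge0$. Given that $X(0)=z$ outside $\Lambda$, the Gibbs property of $\nu$ and Girsanov's theorem show that $f(X^\Lambda(t))$ has mean
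\[
\frac1{\mathcal Z_\Lambda(z)}\int_{\R^\Lambda}e^{-h_\Lambda(y)-\sum_{i\in\Lambda}U(y_i)}\;
\E\Big[f\big(y+\one_\Lambda\omega(t)\big)\,e^{\sum_{i\in\Lambda^-}F^t_i(y+\omega)}\Big]dy_\Lambda ,
\]
where $y=y_\Lambda z_{\Lambda^c}$. Substitute $x=y+\one_\Lambda\omega(t)$ as in \eqref{shift}, and use $h_\Lambda(x)-h_\Lambda(y)=\sum_i(\psi_i(x)-\psi_i(y))$. The mean becomes $\gamma_\Lambda(f\varrho_\Lambda)(z)$, with
\[
\varrho_\Lambda(x)=\E\Big[\prod_{i\in\Lambda}e^{U(x_i)-U(x_i-\omega_i(t))}\prod_{i\in\Lambda^+}W^\Lambda_i\Big].
\]
Integrating over $z$ gives $\nu^t_\Lambda=\varrho_\Lambda\,\nu$.

We absorb the first product into the law of $\omega$. Define $v$ by $e^{-v(u)}=\E\,e^{U(u)-U(u-\omega_0(t))}$. By (M), $v$ is bounded in terms of $L$ alone. Let $E^x$ be the expectation under which the $\omega_j$, $j\in\Z^d$, are independent and $\omega_j$ has density
\[
\exp\big(v(x_j)+U(x_j)-U(x_j-\omega_j(t))\big)
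\]
with respect to Wiener measure. The factors $W_i^\Lambda$ involve only $\omega_\Lambda$, so
\begin{equation}\label{density}
\varrho_\Lambda(x)=e^{-\sum_{i\in\Lambda}v(x_i)}\,Z(\Lambda^+),\qquad
Z(S)=Z^\Lambda_x(S):=E^x\prod_{j\in S}W^\Lambda_j .
\end{equation}

\emph{Step 2: the choice of $t_0$.} By (M), the joint density of $(\omega_j)_{j\in Q_{i,0}}$ has $L^2$ norm at most a constant $\kappa=\kappa(L,R,d)$, for all $x$ and $t\le1$. Moreover
\[
|\log W_i^\Lambda|\le G_i^t:=|F^t_i(X^x)|+\ell\,\xi^t_i .
\]
The Cauchy--Schwarz inequality and $(e^u-1)^{2q}\le e^{2qu}-1$ for $u\ge0$ give
\[
E^x|W^\Lambda_i-1|^q\le\kappa\,\big(\E\,e^{2qG^t_i}-1\big)^{1/2}.
\]
By Lemma \ref{moments}, $G_0^t$ is small and $\beta_t\to0$. Choose $t_0$ so that $\beta_{t_0}<\infty$ and, for $t\le t_0$, the right-hand side is at most $\e^q$ for almost every $x$. By translation invariance, one $t_0$ serves for all $i$ and $\Lambda$.

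For those $x$ with $E^x|W_i^\Lambda-1|^q>\e^q$, redefine $W_i^\Lambda=1$. The exceptional set is a Borel null set determined by the coordinates in $Q_{i,0}$. So the locality, consistency and translation properties of the factors are preserved, and by (G1) formula \eqref{density} still holds $\nu$-almost surely. Lemma \ref{insert} now applies for every $x$.

\emph{Step 3: telescoping.} Order $\Z^d$ lexicographically. Put
\[
S_{i,n}=\{j<i:|j-i|\le2Rn\},\qquad
u_{i,n}=\log\frac{Z(S_{i,n}\cup i)}{Z(S_{i,n})},\qquad
\Phi^\Lambda_{i,n}=u_{i,n-1}-u_{i,n},
\]
with $u_{i,-1}=0$. Only factors $W_j^\Lambda$ with $Q_{j,0}\subset Q_{i,n}$ enter $\Phi^\Lambda_{i,n}$, and the order is translation invariant. This gives (ii) and the locality in (i).

The logarithm is $\frac87$-Lipschitz on $[\frac78,\frac98]$, and for $n\geq1$ we have $\dist(i,S_{i,n}\setminus S_{i,n-1})>2R(n-1)$. Lemma \ref{insert} therefore gives $|\Phi^\Lambda_{i,0}|\le\frac17$ and $|\Phi^\Lambda_{i,n}|\le\frac87\,2^{-n-1}\le2^{-n}$ for $n\ge1$. This completes (i).

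Finally let $\Lambda$ be finite. For $i\notin\Lambda^+$, all $u_{i,n}$ vanish. For $i\in\Lambda^+$ and all large $n$,
\[
-\sum_{k\le n}\Phi^\Lambda_{i,k}=u_{i,n}=\log\frac{Z(\{j\in\Lambda^+:j\le i\})}{Z(\{j\in\Lambda^+:j<i\})}.
\]
So only finitely many $\Phi^\Lambda_{i,n}$ are nonzero, and summing over $i$ gives $-\sum_{i,n}\Phi^\Lambda_{i,n}=\log Z(\Lambda^+)$. Together with \eqref{density}, this is (iii). The proofs of Lemma \ref{rep} and Theorem \ref{thm} are complete.
\eop

\begin{Remark}
The constant $L$ enters $t_0$ alongside the Lipschitz constant of $\varphi$. This dependence does not appear in \cite{RRR}, where the density of $m$ is omitted from the computation.
\end{Remark}

\begin{Corollary}
Theorem \ref{thm} holds for every drift that satisfies (A1) and (A2) and is bounded on constant paths, uniformly for $s\le1$. In all cases $\|\varphi^t_A\|_\infty$ decays exponentially in the diameter of $A$.
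\end{Corollary}
Indeed, such a drift satisfies (A3$'$), and the decay is Lemma \ref{rep}(i).

\section{Appendix}\label{appendix}
We show that the two corrections cannot be avoided. In all three examples $\varphi=0$, so that $\nu=m^{\otimes\Z^d}$. ``Gibbs'' means Gibbs for some absolutely summable interaction.

\subsection{Condition (M) is necessary}
Let $b=0$, and let $m$ have an arbitrary probability density $\rho$. Suppose that for one $t>0$ the measure $\nu^t$ is Gibbs with a priori measure $m$. We show that (M) holds.

Let $p_t$ be the heat kernel. By (G1), $C^{-1}\rho\le\rho*p_t\le C\rho$ almost everywhere, for some $C$. Convolving with $p_t$ gives $\rho*p_{2t}\le C\,\rho*p_t$. For $|a|\le1$ we have $p_t(u+a)\le C'p_{2t}(u)$, where $C'=\sqrt2\,e^{1/(2t)}$. Hence
\[
\rho*p_t(u+a)\le CC'\,\rho*p_t(u),\qquad u\in\R,\ |a|\le1 .
\]
So $-\log(\rho*p_t)$ satisfies the inequality in (M). After a change on a null set, $-\log\rho$ differs from it by at most $\log C$, and therefore satisfies that inequality too. In particular, the original statement fails for Gaussian $m$ and for compactly supported $m$.

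\subsection{Changing the a priori measure does not help}
One might hope to drop (M) by allowing a new a priori measure at time $t$. Take $d=1$, $m$ standard Gaussian, and $b_i(s,\eta)=\tanh\eta_{i+1}(0)$. This drift is bounded and satisfies (A1)--(A3), and
\[
X_i(t)=X_i(0)+B_i(t)+t\tanh X_{i+1}(0).
\]
For fixed $a$, as $n\to\infty$,
\[
P\big(X_1(0)\le a\,\big|\,X_1(t)>n\big)\le\frac{P(B_1(t)>n-a-t)}{P(X_1(0)+B_1(t)>n+t)}\longrightarrow0 .
\]
Also, $X_0(0)+B_0(t)$ is independent of $(X_1(0),X_1(t))$. So the law of $X_0(t)$ given $X_1(t)>n$ tends to the normal law $N(t,1+t)$. By symmetry, its law given $X_1(t)<-n$ tends to $N(-t,1+t)$.

If $\nu^t$ were Gibbs for any a priori measure, (G1) would bound the first conditional law by a fixed multiple of the second. In the limit, $N(t,1+t)\le C\,N(-t,1+t)$, which is false for every $t>0$.

\subsection{The moment condition must be uniform}
Take $m(du)=\frac12e^{-|u|}du$ and $b_i(s,\eta)=\eta_i(0)$. Conditions (M), (A1) and (A2) hold. Writing $\omega_0(t)=\sqrt t\,\zeta$ with $\zeta$ standard Gaussian, we have
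\[
F^t_0(X^x)=(x_0-\sqrt t\,\zeta)\sqrt t\,\zeta-\tfrac t2(x_0-\sqrt t\,\zeta)^2 .
\]
Thus $|F_0^t(X^x)|\le2\sqrt t\,(|x_0|+|\zeta|)^2$ for $t\le1$, and $\hat\E^x(e^{|F^t_0|}-1)^{2p}\to0$ for each fixed $x$ and $p$. This is the pointwise condition stated in \cite{RRR}.

However, $X_0(t)=(1+t)X_0(0)+B_0(t)$, so $e^{X_0(t)/(1+t)}$ has infinite mean, whereas $\int e^{u/(1+t)}m(du)<\infty$. By (G1), there is no $t>0$ for which $\nu^t$ is Gibbs with a priori measure $m$.

\end{document}
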